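\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\D{\Delta}
\def\U{\mathcal U}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\alg{\operatorname{alg}}
\def\tp{\operatorname{tp}}
\def\aut{\operatorname{Aut}}
\def\gal{\operatorname{Gal}}
\def\Frac{\operatorname{Frac}}
\def\SU{\operatorname{SU}}
\def\lcm{\operatorname{lcm}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Differential fields with infinite group actions]{Differential fields with infinite group actions: \\ the basis theorem and simplicity}
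\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C60, 03C45, 12H05, 12H10, 16S35}
\keywords{model theory, differential fields, group actions, basis theorem, polycyclic groups}

\begin{document}

\begin{abstract}
Let $G$ be a group acting on differential fields of characteristic zero with $m$ commuting derivations. We prove the Ritt--Raudenbush--Cohn basis theorem for every virtually polycyclic $G$, by way of an equivariant generic flatness theorem. No other linear or elementary amenable group satisfies it. We then show that, for \emph{every} group $G$, the existentially closed $G$-differential fields are simple in the sense of positive logic, and eliminate hyperimaginaries over suitable parameters. For virtually polycyclic $G$ they are supersimple of rank $\omega^{m+h}\cdot n$, where $h$ is the Hirsch length and $n$ is the least common multiple of the orders of the finite subgroups. In contrast, their full first-order theories define $\ZZ$ as soon as $G$ has an element of infinite order and a finitely presented subgroup that is not free.
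\end{abstract}

\maketitle

\section{Introduction}

Fields with an action of a group $G$ are well understood model-theoretically in a few cases. These include $G=\ZZ$, by Chatzidakis and Hrushovski \cite{CH}; finite groups, by Sj\"ogren \cite{Sjo} and by Hoffmann and Kowalski \cite{HK}; and certain torsion abelian groups, by Beyarslan and Kowalski \cite{BKtors}. In the presence of $m$ commuting derivations, the group $\ZZ$ was treated by Le\'on S\'anchez \cite{LS}, free groups by Le\'on S\'anchez and Moosa \cite{LSM}, and finite groups by Hoffmann and Le\'on S\'anchez \cite{HLS}. Each of these works starts by constructing a model companion. For finite $G$ the companion is supersimple of rank $\omega^m\cdot|G|$ and eliminates imaginaries over parameters \cite{HLS}.

\medskip

Two problems about infinite groups are raised at the end of \cite{HLS}. The first is to extend Cohn's difference-differential basis theorem \cite{Cohn} from commuting operators to actions of a group. The second is to place the existentially closed $G$-differential fields in the classification hierarchy; virtually free groups were proposed there as a source of NSOP$_1$ structures that are not simple. It has since emerged that the model companion often fails to exist, even for virtually free groups \cite{BKrare,Yan}. In this paper we address both problems without using a companion.

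\medskip

Our main algebraic result is that \emph{the basis theorem holds for every virtually polycyclic group} (Theorem~\ref{basis}). Thus any system of $G$-differential polynomial equations in finitely many unknowns has the same solutions, in all $G$-differential field extensions, as one of its finite subsystems. We know of no earlier result of this kind for a group that is not virtually abelian, even when $m=0$. It follows from a stronger statement (Theorem~\ref{flat}): a finitely generated extension of $G$-differential domains becomes flat and finitely presented once the orbit of one element is inverted. Conversely, the basis theorem forces the group algebra $\QQ G$ to be Noetherian. Among linear groups and elementary amenable groups it therefore characterises the virtually polycyclic ones.

\medskip

For the model theory we work with existential formulas in existentially closed structures, as in Pillay \cite{Pil} and Ben-Yaacov \cite{BY}. This is ordinary first-order model theory whenever the companion exists. Let $G$ be \emph{any} group and $\U$ a universal domain for existentially closed $G$-differential fields. We prove that
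\begin{enumerate}
\item[(i)] $\U$ is simple, and dividing is algebraic dependence of the generated $G$-differential fields (Theorem~\ref{simple});
\item[(ii)] $\U$ is supersimple exactly when its ring of linear operators is left Noetherian, and its SU-rank is then the ordinal length of that ring (Theorem~\ref{super});
\item[(iii)] if $G$ is virtually polycyclic of Hirsch length $h(G)$, then $\U$ is supersimple of SU-rank
$$\omega^{m+h(G)}\cdot\lcm\{|F|: F\leqslant G\text{ finite}\}$$
(Theorem~\ref{rank});
\item[(iv)] $\U$ eliminates hyperimaginaries over a small set of parameters (Theorem~\ref{EI}).
\end{enumerate}

\smallskip

Item (i) may be unexpected. The underlying field is often an unbounded PAC field, so that its first-order theory is not simple. The restriction to existential formulas is indeed essential. For a large class of groups, which includes every infinite virtually free group that is not free, we show that each existentially closed $G$-differential field defines $\ZZ$ (Theorem~\ref{wild}). So the structures proposed in \cite{HLS} are simple in positive logic, and are not NSOP$_1$ in first-order logic.

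\medskip

The closest earlier work is as follows. Basis theorems for commuting operators are due to Ritt and Raudenbush \cite{RR} and to Cohn \cite{Cohn}. Generic finite presentation is known for a single endomorphism; see Wibmer's notes \cite{Wib}. Our induction is a nonlinear counterpart of the arguments of Hall \cite{Hall} and Roseblade \cite{Ros} for modules over polycyclic groups. For fields with commuting automorphisms, simplicity in a non-elementary framework was proved by Hyttinen and Kangas \cite{HyKa}. Our proof for all groups combines a Galois-theoretic observation from \cite{BKrare}, used there to obtain negative results, with the amalgamation argument for bounded PAC fields \cite{ChPi,HLS}. The coefficient in (iii) comes from Moody's induction theorem \cite{Moody}, as in the solution of the Goldie rank conjecture.

\medskip

Section~\ref{prelim} fixes the algebraic language and treats the trivial group. Section~\ref{secbasis} proves generic flatness and the basis theorem. Items (i)--(iii) are proved in Section~\ref{secmodel}, and item (iv) in Section~\ref{secEI}. Section~\ref{secfinal} deals with the first-order theory and says what is left open.

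\medskip

\noindent{\bf Conventions.} Rings are commutative and unital, apart from group rings and rings of operators. They contain $\QQ$, except that Theorems~\ref{flat} and~\ref{basis} and their proofs need no such assumption when $m=0$.

\section{Differential algebraic preliminaries}\label{prelim}

Fix $m\geqslant0$ and $\D=\{\delta_1,\dots,\delta_m\}$. A \emph{$G$-differential ring} is a ring with commuting derivations $\D$ and an action of $G$ by automorphisms commuting with $\D$. As the derivations are always present, we shorten this to \emph{$G$-ring}, and speak likewise of $G$-domains, $G$-fields and $G$-algebras. A \emph{$G$-ideal} is an ideal stable under $G$ and $\D$. We write $[F]$ for the $G$-ideal generated by $F$.

Let $A$ be a $G$-ring. The free $G$-algebra $A\{x\}=A\{x\}_G$ on a tuple $x$ is the polynomial ring over $A$ in the variables $\delta^\xi gx_i$, for $\xi\in\mathbb N^m$ and $g\in G$. A $G$-algebra over $A$ is \emph{finitely presented} if it is isomorphic to $A\{x\}/[F]$ with $x$ and $F$ finite. For an element $h$ of a $G$-ring $B$ we set
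$$B_h:=B[\,1/g(h):g\in G\,]\cong B\{y\}/[hy-1].$$

\begin{remark}\label{formal}
We use the following formal properties freely. Finite presentation is transitive, and it passes from $B$ to $B_h$. If $B$ is finitely presented over $A$, then the relations among \emph{any} finite generating tuple form a finitely generated $G$-ideal. Finally, $(B_h)_{h'}$ is again of the form $B_{h''}$.
\end{remark}

A $G$-ideal $I$ is \emph{perfect} if $g_1(a)\cdots g_k(a)\in I$ implies $a\in I$, for all $g_1,\dots,g_k\in G$. The smallest perfect ideal containing a set $F$ is denoted $\{F\}$, and $F$ is called a \emph{basis} of it. A directed union of perfect ideals is perfect, so $\{F\}$ is the union of the $\{F_0\}$ with $F_0\subseteq F$ finite.

\begin{lemma}\label{perfect}
The perfect ideals are exactly the intersections of prime $G$-ideals.
\end{lemma}
\begin{proof}
Such intersections are clearly perfect. Let $I$ be perfect, hence radical, and suppose $ab\in I$. Then $a\,g(b)\cdot g(a\,g(b))$ is a multiple of $g(ab)$, and
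$$(a\,\delta b)^2=a\,\delta b\,\delta(ab)-ab\,\delta a\,\delta b.$$
So $a\,g(b)$ and $a\,\delta b$ lie in $I$. If $P$ is a minimal prime over $I$ and $b\in P$, then $ab\in I$ for some $a\notin P$. Hence $g(b),\delta b\in P$, and $P$ is a $G$-ideal.
\end{proof}

In the rest of this section $G$ is trivial. We need generic freeness and the basic properties of characteristic sets.

\begin{fact}\cite[Tag 051T]{Stacks}\label{free}
Let $C$ be a finitely generated algebra over a domain $A$. There is a nonzero $a\in A$ such that $C[1/a]$ is free as a module, and finitely presented as an algebra, over $A[1/a]$.
\end{fact}

\begin{fact}\cite[Chapters I and IV]{Kol}\label{charset}
Let $A$ be a differential domain containing $\QQ$, with fraction field $K$. Let $\Lambda\subseteq A\{x\}$ be a characteristic set of a prime differential ideal $P$ of $K\{x\}$, and let $H_\Lambda$ be the product of its initials and separants. Then $H_\Lambda\notin P$, and no nonzero element of $P$ is reduced with respect to $\Lambda$. For each $f\in A\{x\}$, some $H_\Lambda^rf$ is congruent in $A\{x\}$, modulo $[\Lambda]$, to a reduced polynomial.
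\end{fact}

The next statement is essentially Tressl's structure theorem \cite{Tre}.

\begin{proposition}\label{base}
Let $A\subseteq B$ be differential domains, with $B$ differentially finitely generated over $A$. Then $B[1/h]$ is flat and differentially finitely presented over $A$ for some nonzero $h\in B$.
\end{proposition}
\begin{proof}
For $m=0$ this is Fact~\ref{free}. Otherwise write $B=A\{b\}$, and let $\Lambda$ be a characteristic set of the ideal of $b$ over $K=\Frac(A)$, scaled to have coefficients in $A$. Put $h_0=H_\Lambda(b)\neq0$. By Fact~\ref{charset},
$$B[1/h_0]\cong A\{x\}[1/H_\Lambda]/[\Lambda],$$
which is finitely presented.

Consider the variables $\delta^\xi x_i$ that are not proper derivatives of leaders of $\Lambda$. Let $Y$ consist of those occurring in $\Lambda$, and $Z$ of the others. Differentiating the elements of $\Lambda$ and using induction on the ranking, we see that $B[1/h_0]$ is generated by $Z(b)$ over the finitely generated $A$-algebra $C=A[Y(b),1/h_0]$.

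A polynomial in the non-leaders of $Y\cup Z$ is reduced, so their values at $b$ are algebraically independent over $K$. The values of the leaders are algebraic over $K$ and the values of the non-leaders of $Y$. Hence $B[1/h_0]$ is a polynomial ring over $C$. Take $h=ah_0$, with $a$ given by Fact~\ref{free} for $C$.
\end{proof}

\section{The basis theorem}\label{secbasis}

Consider the following condition on a group $G$.
\begin{enumerate}
\item[($\#$)] Whenever $A\subseteq B$ are $G$-domains and $B$ is finitely generated as a $G$-algebra over $A$, there is a nonzero $h\in B$ such that $B_h$ is flat over $A$ and finitely presented as a $G$-algebra over $A$.
\end{enumerate}
A polycyclic group need not carry any ranking suitable for characteristic sets. We therefore prove ($\#$) by induction along a subnormal series. Only finite presentation is needed for the basis theorem, but the induction requires flatness, and it requires that $A$ be arbitrary.

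\begin{lemma}\label{descent}
Suppose $H$ satisfies $(\#)$. Let $E\subseteq L$ be $H$-fields and $b$ a finite tuple from $L$. There is a finite $S\subseteq E$ such that, for every $H$-subfield $E_0$ of $E$ containing $S$, the rings $E$ and $E_0\{b\}$ are linearly disjoint over $E_0$.
\end{lemma}
\begin{proof}
Write $E\{b\}_h=E\{x,y\}/[F]$ with $F$ finite, where $x\mapsto b$ and $y\mapsto1/h$. Let $S$ be the set of coefficients of $F$, and put $C_0=E_0\{x,y\}/[F]$. Then $E\otimes_{E_0}C_0=E\{b\}_h$ embeds in $L$, and the image of $C_0$ contains $E_0\{b\}$.
\end{proof}

\begin{lemma}\label{finiteindex}
If a subgroup $H$ of finite index in $G$ satisfies $(\#)$, then so does $G$.
\end{lemma}
\begin{proof}
Write $G=Hg_1\cup\dots\cup Hg_k$, and let $A\subseteq B$ be as in ($\#$). Then $B$ is finitely generated as an $H$-algebra; choose $h$ by ($\#$) for $H$. Inverting the $G$-orbit of $h$ amounts to inverting finitely many $H$-orbits. So $B_h$ is flat over $A$, and $B_h=A\{x\}_H/[F]$ with $x,F$ finite.

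Let $c$ be the image of $x$. Choose tuples $w_i$ from $A\{x\}_H$ with $g_i(c)=w_i(c)$, and put
$$P=A\{x\}_G/[F,\ g_1x-w_1,\ \dots,\ g_kx-w_k].$$
The $H$-algebra map $B_h\to P$ sending $c$ to $x$ is surjective. It is also a section of the natural map $P\to B_h$, which is therefore an isomorphism.
\end{proof}

Here is the main step.

\begin{lemma}\label{cyclic}
Let $H$ be a normal subgroup of $G$ with $G/H\cong\ZZ$. If $H$ satisfies $(\#)$, then so does $G$.
\end{lemma}
\begin{proof}
Let $t\in G$ generate $G/H$. Let $B=A\{b\}_G$ be as in ($\#$), and put $L=\Frac(B)$. For $I\subseteq\ZZ$, let $B^I$ be the $H$-algebra generated over $A$ by the tuples $t^ib$ with $i\in I$, and let $L^I$ be its fraction field. Write $B^{(n)}$ and $L^{(n)}$ when $I=\{n\}$. Since $H$ is normal, $t(B^I)=B^{I+1}$.

\smallskip
\noindent\emph{Choice of generators.} Apply Lemma~\ref{descent} to $b$ and $E=L^{(-\infty,-1]}$. For some $r\geqslant1$, the fields $L^{(-\infty,-1]}$ and $L^{[-r,0]}$ are linearly disjoint over $L^{[-r,-1]}$. Replace $b$ by $(t^{-r+1}b,\dots,t^{-1}b,b)$. After applying powers of $t$ we obtain, for all $n\in\ZZ$, that
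\begin{equation}\label{markov}
L^{(-\infty,n]}\text{ and }L^{[n,n+1]}\text{ are linearly disjoint over }L^{(n)}.
\end{equation}
Next apply ($\#$) for $H$ to $A\subseteq B^{(0)}$, and append to $b$ the inverse of the resulting element $h_0$. This replaces $B$ by $B_{h_0}$ and changes none of the fields $L^I$. So we may also assume that $B^{(0)}$ is flat over $A$ and finitely presented as an $H$-algebra.

Finally, apply ($\#$) for $H$ to $B^{(0)}\subseteq B^{[0,1]}$. We get a nonzero $h\in B^{[0,1]}$ such that
$$C:=B^{[0,1]}[\,1/g(h):g\in H\,]$$
is a flat, finitely presented $H$-algebra over $B^{(0)}$, and hence over $A$. We show that this $h$ works for $G$. Put $C_n=t^n(C)$. This ring contains $B^{(n)}$ and $B^{(n+1)}$, and it is flat over $B^{(n)}$. The rings $C_n$, $n\in\ZZ$, generate $B_h$.

\smallskip
\noindent\emph{Flatness.} For $n\geqslant1$ let $T_n$ be the subring of $L$ generated by $C_0,\dots,C_{n-1}$. Its fraction field is $L^{[0,n]}$. The ring $T_n\otimes_{B^{(n)}}C_n$ is flat over the domain $T_n$, hence torsion-free. It therefore embeds in
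$$L^{[0,n]}\otimes_{B^{(n)}}C_n=L^{[0,n]}\otimes_{L^{(n)}}\big(L^{(n)}\otimes_{B^{(n)}}C_n\big)\subseteq L^{[0,n]}\otimes_{L^{(n)}}L^{[n,n+1]}.$$
By \eqref{markov} the last ring embeds in $L$. Thus multiplication is an isomorphism $T_n\otimes_{B^{(n)}}C_n\to T_{n+1}$. By induction,
\begin{equation}\label{tensor}
T_n\cong C_0\otimes_{B^{(1)}}C_1\otimes_{B^{(2)}}\cdots\otimes_{B^{(n-1)}}C_{n-1},
\end{equation}
and $T_n$ is flat over $A$. The ring $B_h$ is the increasing union of the rings $t^{-n}(T_{2n})$, so it is flat over $A$.

\smallskip
\noindent\emph{Finite presentation.} Write $C=A\{x,x',y\}_H/[F]$ with $F$ finite, where $x,x',y$ map to $b,tb,1/h$. Put
$$P=A\{x,y\}_G/[F(x,tx,y)],$$
and let $\pi:P\to B_h$ be the natural map. There is an $H$-algebra map $\phi_0:C\to P$ sending $b,tb,1/h$ to $x,tx,y$. The maps $\phi_n=t^n\phi_0t^{-n}:C_n\to P$ are again maps of $H$-algebras over $A$. Both $\phi_{n-1}$ and $\phi_n$ send $t^nb$ to $t^nx$, so they agree on $B^{(n)}$.

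By \eqref{tensor} and its translates, the $\phi_n$ extend to a ring homomorphism $\phi:B_h\to P$. It is surjective because $G=\bigcup_nHt^n$, and $\pi\phi$ is the identity. Hence $\pi$ is an isomorphism.
\end{proof}

A virtually polycyclic group has a normal subgroup of finite index admitting a subnormal series with infinite cyclic factors. The number of factors is the Hirsch length $h(G)$. Proposition~\ref{base} and the last two lemmas now give:

\begin{theorem}\label{flat}
Every virtually polycyclic group satisfies $(\#)$.
\end{theorem}

\begin{theorem}[Basis theorem]\label{basis}
Let $G$ be virtually polycyclic. Let $A$ be a $G$-ring in which every perfect ideal has a finite basis, for instance a $G$-field. Then every perfect ideal of $A\{x_1,\dots,x_n\}$ has a finite basis.
\end{theorem}
\begin{proof}
Suppose not. By Zorn's lemma there is a perfect ideal $P$ that is maximal among those with no finite basis. It is a proper ideal. For each $f\notin P$, maximality gives a finite set $F_f\subseteq P$ such that every prime $G$-ideal containing $F_f$ and $f$ contains $P$.

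Suppose $ff'\in P$ with $f,f'\notin P$. Then every prime $G$-ideal containing $F_f$, $F_{f'}$ and $ff'$ contains $P$. By Lemma~\ref{perfect} these elements form a finite basis of $P$, which is impossible. So $P$ is prime.

Apply Theorem~\ref{flat} to $A/(P\cap A)\subseteq A\{x\}/P$. We get $h\notin P$ and a finite $F\subseteq P$ such that $P$ and $[(P\cap A)\cup F]$ generate the same ideal of $A\{x\}_h$. Let $F'$ be a finite basis of $P\cap A$, and let $Q$ be a prime $G$-ideal containing $F\cup F'\cup F_h$. If $h\in Q$, then $P\subseteq Q$ by the choice of $F_h$. If $h\notin Q$, then $Q$ misses the orbit of $h$ and contains $(P\cap A)\cup F$, so again $P\subseteq Q$. Thus $F\cup F'\cup F_h$ is a finite basis of $P$, a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be virtually polycyclic and $K$ a $G$-field.
\begin{enumerate}
\item The perfect ideals of $K\{x_1,\dots,x_n\}$ satisfy the ascending chain condition, and each is a finite intersection of prime $G$-ideals.
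\item Every intermediate $G$-field of a finitely generated $G$-field extension of $K$ is finitely generated.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem~\ref{basis}, the prime $G$-ideals form a Noetherian space. Decompose a closed set into its irreducible components.

(2) Let $K\subseteq E\subseteq L$, with $L$ generated by $b$. By Lemma~\ref{descent}, $E$ and $L$ are linearly disjoint over some $E_0\subseteq E$ finitely generated over $K$. As $E\subseteq L$, this forces $E=E_0$.
\end{proof}

We turn to the necessity of the hypothesis on $G$.

\begin{proposition}\label{converse}
If every perfect ideal of $\QQ\{x_1\}_G$ has a finite basis, then $\QQ G$ is left Noetherian. If $\QQ G$ is left Noetherian and $G$ is linear or elementary amenable, then $G$ is virtually polycyclic.
\end{proposition}
\begin{proof}
For a left ideal $I$ of $\QQ G$, the $G$-ideal $[Ix_1]$ is generated by linear forms, so it is prime. Its linear forms without derivatives are exactly the elements of $Ix_1$. This proves the first assertion.

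The left ideal generated by the elements $g-1$, for $g$ in a subgroup $H$, determines $H$. So if $\QQ G$ is left Noetherian, all subgroups of $G$ are finitely generated. An elementary amenable group with this property is virtually polycyclic, by induction on its construction: directed unions stabilise, and virtually polycyclic groups are closed under extensions. A linear group with this property has no nonabelian free subgroup, so it is virtually solvable by the Tits alternative.
\end{proof}

In particular, among the virtually free groups for which it was sought in \cite{HLS}, the basis theorem holds exactly for the virtually cyclic ones.

\section{Model theoretic properties}\label{secmodel}

From now on $G$ is an arbitrary group, and $\lambda=|G|+\aleph_0$. We use the language of rings with symbols for $\D$ and for the elements of $G$.

We recall the setting of \cite{Pil,BY}. Fix a sufficiently large strong limit cardinal, and call a set small if it has smaller cardinality. Every $G$-field embeds in a \emph{universal domain} $\U$. This is an existentially closed $G$-field with two properties: every small, finitely satisfiable set of existential formulas with parameters is realised, and small tuples with the same existential type are conjugate under $\aut(\U)$. We fix such a $\U$. Parameter sets and tuples are small, and $\tp$, $\equiv$ and indiscernibility refer to existential formulas.

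A type $p(x,b)=\tp(a/Cb)$ \emph{divides} over $C$ if $\bigcup_ip(x,b_i)$ is inconsistent for some $C$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$. The domain $\U$ is \emph{simple} if there is a cardinal bound such that the type of a finite tuple over any set $B$ does not divide over some subset of $B$ of at most that size. It is \emph{supersimple} if a finite subset always suffices.

\begin{fact}\cite[Lemma 1.2]{BY}\label{extract}
Given a set $C$ and a sufficiently long sequence of tuples of the same length, there is a $C$-indiscernible sequence, each finite increasing subsequence of which has the same type over $C$ as some increasing subsequence of the given one.
\end{fact}

\subsection{Closed substructures}
For $A\subseteq\U$, let $\langle A\rangle$ be the $G$-field generated by $A$, and put $\overline A=\langle A\rangle^{\alg}\cap\U$. Call $A$ \emph{closed} if $A=\overline A$. In that case $\U/A$ is a regular field extension. Write $A\ind_CB$ if $\langle AC\rangle$ and $\langle BC\rangle$ are algebraically independent over $\langle C\rangle$. This relation is invariant, symmetric and transitive, and has finite character.

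\begin{lemma}\label{closed}
Let $A$ be closed.
\begin{enumerate}
\item Every small $G$-field extension of $A$ embeds in $\U$ over $A$.
\item Every embedding $A\to\U$ of $G$-fields extends to an automorphism of $\U$.
\item For all $a$ and $C\subseteq B$ there is $a'\equiv_Ca$ with $a'\ind_CB$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $G$-field extension $L$ of $A$, the ring $\U\otimes_AL$ is a $G$-domain, and $\U$ is existentially closed in its fraction field. So the diagram of $L$ over $A$ is finitely satisfiable in $\U$, which gives (1).

For (2), take $L=\U$, viewed as an extension of $A$ through the given embedding. Both copies of $\U$ are existentially closed in the fraction field. Hence $A$ and its image have the same type.

For (3), embed $\Frac(\overline{Ca}\otimes_{\overline C}\overline B)$ in $\U$ over $\overline B$, and apply (2) to $\overline{Ca}$.
\end{proof}

The field $\U$ may have infinitely many extensions of a given degree. What matters for us is that their number is bounded in terms of $G$ alone. The density argument below is taken from \cite[Section 3]{BKrare}.

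\begin{lemma}\label{rich}
There is a closed set $M_0$, of size at most $2^\lambda$, such that $A^{\alg}=A\cdot M_0^{\alg}$ for every closed $A\supseteq M_0$.
\end{lemma}
\begin{proof}
Extend each $g\in G$ to an automorphism $\tilde g$ of $\U^{\alg}$. It commutes with the derivations, since these extend uniquely to $\U^{\alg}$. Let $\Gamma$ be the group generated by the $\tilde g$, and put $N=\Gamma\cap\gal(\U)$. The fixed field of $N$ is $\Gamma$-stable, and $g\mapsto\tilde g$ defines an action of $G$ on it. By existential closedness this field is $\U$. So $N$ is dense in $\gal(\U)$.

Since $|N|\leqslant\lambda$, there are at most $2^\lambda$ continuous homomorphisms from $\gal(\U)$ to finite groups. Hence $\U$ has at most $2^\lambda$ finite Galois extensions. Choose a defining polynomial for each, and let $M_0$ be the closure of the set of their coefficients. Then $\U^{\alg}=\U\cdot M_0^{\alg}$.

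For closed $A\supseteq M_0$, the restriction maps $\gal(\U)\to\gal(A)\to\gal(M_0)$ are surjective, and their composite is injective. So the second map is injective, as required.
\end{proof}

We fix such an $M_0$ for this section and the next.

\subsection{Simplicity}
Given Lemma~\ref{rich}, the independence theorem follows as in \cite[Section 5.2]{HLS}.

\begin{lemma}\label{IT}
Let $E\supseteq M_0$ be closed. Suppose that $a\ind_Eb$, $c_1\ind_Ea$, $c_2\ind_Eb$ and $c_1\equiv_Ec_2$. Then there is $c$ with $c\equiv_{Ea}c_1$, $c\equiv_{Eb}c_2$ and $c\ind_Eab$.
\end{lemma}
\begin{proof}
By Lemma~\ref{closed}(3) we may assume $c_1\ind_Eab$. Let $A,B,C_1,C_2$ be the closures of $Ea,Eb,Ec_1,Ec_2$, and let $D$ be the compositum of $\overline{AB}$ and $\overline{AC_1}$. The fields $A,B,C_1$ are independent over $E$. A standard property of algebraically closed fields \cite[(1.9)]{CH} gives the first equality in
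$$(AB)^{\alg}(AC_1)^{\alg}\cap(BC_1)^{\alg}=B^{\alg}C_1^{\alg}=BC_1E^{\alg},$$
and Lemma~\ref{rich} gives the second. As $\U$ and $E^{\alg}$ are linearly disjoint over $E$, we have $\U\cap BC_1E^{\alg}=BC_1$. Hence $D$ is regular over $BC_1$.

The field $B$ is linearly disjoint over $E$ from each $C_i$. So there is an isomorphism of $G$-fields $BC_1\to BC_2$ over $B$ sending $c_1$ to $c_2$. Use it to form $D\otimes_{BC_1}\overline{BC_2}$, which is a $G$-domain by regularity. Embed its fraction field in $\U$ over $\overline{AB}$, and let $c$ be the image of $c_1$. Then $c\ind_Eab$. The other two conclusions follow from Lemma~\ref{closed}(2), applied to the induced embeddings of $\overline{AC_1}$ and $\overline{BC_2}$.
\end{proof}

\begin{theorem}\label{simple}
Let $G$ be any group. For all $a,b,C$, the type $\tp(a/Cb)$ does not divide over $C$ if and only if $a\ind_Cb$. Consequently $\U$ is simple.
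\end{theorem}
\begin{proof}
Write $p(x,b)=\tp(a/Cb)$. Suppose $a\ind_Cb$, and let $(b_i)_{i<\omega}$ be $C$-indiscernible with $b_0=b$. Stretch the sequence by compactness, use Fact~\ref{extract}, and apply an automorphism over $C$. In this way we may assume that it extends to a $CM_0$-indiscernible sequence $(b_i)_{i\in\ZZ}$.

Let $E$ be the closure of $CM_0\cup\{b_i:i<0\}$. Then $(b_i)_{i\geqslant0}$ is indiscernible over $E$. Indeed, an indiscernible sequence stays indiscernible over the closure of its base: by Fact~\ref{extract} it is indiscernible over a conjugate of that closure, and the closure is invariant as a set. Moreover, the fields $\langle CM_0b_i\rangle$ form an indiscernible set in the stable structure $(\U^{\alg},+,\cdot)$. Such a set is independent over any infinite subset, so $(b_i)_{i\geqslant0}$ is independent over $E$.

Choose $a_0\models p(x,b_0)$ with $a_0\ind_{Cb_0}E$. Then $a_0\ind_Eb_0$. By induction, Lemma~\ref{IT} gives tuples $a_n\ind_Eb_0\dots b_n$ with $a_nb_i\equiv_Ea_0b_0$ for all $i\leqslant n$. So $\bigcup_ip(x,b_i)$ is finitely satisfiable, and hence realised.

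Conversely, suppose that $p$ does not divide over $C$. By Lemma~\ref{closed}(3) and Fact~\ref{extract}, there is a $C$-indiscernible sequence $(b_i)$ with $b_0=b$ that is independent over $C$. Let $a'$ realise every $p(x,b_i)$. If $a$ depended on $b$ over $C$, then one finite tuple from $\langle Ca'\rangle$ would be algebraically dependent, over $\langle C\rangle$, on each of the independent fields $\langle Cb_i\rangle$. Its transcendence degree over $\langle Cb_0\dots b_n\rangle$ would then drop at every $n$, which is impossible.

Finally, if $a$ is finite then $|\langle a\rangle|\leqslant\lambda$. So every set $B$ has a subset $C$ of size at most $\lambda$ with $a\ind_CB$.
\end{proof}

\subsection{Supersimplicity and the rank}
For a $G$-field $K$, let $R_K=K[\D]*G$ be the ring of linear operators over $K$. It has the left $K$-basis $\delta^\xi g$, and satisfies $\delta c=c\delta+\delta(c)$ and $gc=g(c)g$ for $c\in K$. Put $R=R_\U$. Modules are left modules.

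The \emph{length} of a Noetherian module $M$ is the ordinal defined recursively by
$$\ell(M)=\sup\{\ell(M/N)+1:0\neq N\leqslant M\}.$$
As usual, $\SU$ is the foundation rank for dividing. The SU-rank of $\U$ is the supremum of the ranks of single elements.

\begin{theorem}\label{super}
Let $G$ be any group. Then $\U$ is supersimple if and only if $R$ is left Noetherian. In that case the SU-rank of $\U$ is $\ell(R)$.
\end{theorem}
\begin{proof}
For a finite tuple $a$, consider the module of K\"ahler differentials
$$\Omega(a/B)=\U\otimes_{\langle Ba\rangle}\Omega_{\langle Ba\rangle/\langle B\rangle}.$$
It is an $R$-module, with $g(df)=d(gf)$ and $\delta(df)=d(\delta f)$, and it is generated by the $da_i$. For $B\subseteq B'$, the natural map $\Omega(a/B)\to\Omega(a/B')$ is surjective. As the characteristic is zero, it is injective exactly when $a\ind_BB'$.

Suppose $R$ is Noetherian. Choose a finite $B_0\subseteq B$ for which the kernel of $\Omega(a/\emptyset)\to\Omega(a/B_0)$ is maximal. Then $a\ind_{B_0}B$, so $\U$ is supersimple. By induction we also get $\SU(a/B)\leqslant\ell(\Omega(a/B))$, which is at most $\ell(R)$ when $a$ is a single element.

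For the remaining assertions, call an element $a$ \emph{generic} over a closed set $K$ if the $\delta^\xi ga$ are algebraically independent over $K$. Such elements exist by Lemma~\ref{closed}(1). For a left ideal $I$ of $R$, put
$$K_I=K\big(r(a):r\in I\cap R_K\big),$$
which is a $G$-field. Suppose $I\subsetneq J$ are left ideals generated by elements of $R_K$. For $r\in(J\cap R_K)\setminus I$, the linear form $r(a)$ is transcendental over $K_I$ and lies in $\langle Ka\rangle\cap K_J$. Therefore
\begin{equation}\label{forks}
\tp(a/K_J)\text{ divides over }K_I.
\end{equation}
If $R$ is not Noetherian, take finitely generated left ideals $I_0\subsetneq I_1\subsetneq\cdots$, and a closed $K$ containing the coefficients of their generators. By \eqref{forks}, the type of $a$ over $\bigcup_nK_{I_n}$ divides over every finite subset. So $\U$ is not supersimple.

Now let $R$ be Noetherian. We claim that $\SU(a/K_I)\geqslant\ell(R/I)$ whenever $I$ is generated over $K$ and $a$ is generic over $K$. We use Noetherian induction on $I$. Given $J\supsetneq I$, choose a closed $K'\supseteq K$ over which $J$ is generated. Replacing $a$ by a conjugate over $K$, we may assume that it is generic over $K'$. Then, by \eqref{forks} and induction,
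$$\SU(a/K_I)\geqslant\SU(a/K'_I)\geqslant\SU(a/K'_J)+1\geqslant\ell(R/J)+1.$$
This proves the claim. The case $I=0$ finishes the proof.
\end{proof}

To compute $\ell(R)$ we use three results from ring theory. Here $\oplus$ is the natural sum of ordinals.

\begin{fact}\label{rings}\
\begin{enumerate}
\item \cite{Gul} If $N\leqslant M$ are Noetherian modules, then
$$\ell(M/N)+\ell(N)\leqslant\ell(M)\leqslant\ell(M/N)\oplus\ell(N).$$
Also, $\ell(M)<\omega^e$ if and only if $M$ has Krull dimension less than $e$.
\item \cite[Chapters 1 and 6]{MR} A ring obtained from a field by $e$ successive differential polynomial or skew Laurent extensions is a Noetherian domain of Krull dimension at most $e$. Its finitely generated torsion modules have Krull dimension less than $e$.
\item \cite{Moody} Let $D$ be a Noetherian ring on which a virtually polycyclic group $G$ acts. The Grothendieck group of finitely generated $D*G$-modules is generated by the modules induced from finitely generated $D*F$-modules, with $F\leqslant G$ finite.
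\end{enumerate}
\end{fact}

\begin{theorem}\label{rank}
If $G$ is virtually polycyclic, then $\U$ is supersimple of SU-rank
$$\omega^{m+h(G)}\cdot\lcm\{|F|:F\leqslant G\text{ finite}\}.$$
\end{theorem}
\begin{proof}
Put $k=h(G)$, $e=m+k$ and $D=\U[\D]$. Choose a normal subgroup $H$ of finite index in $G$, with a series $1=H_0\trianglelefteq\dots\trianglelefteq H_k=H$ in which $H_i/H_{i-1}$ is infinite cyclic, generated by $t_i$. Fact~\ref{rings}(2) applies to $R_0=D*H$. Since $R$ is a free $R_0$-module of finite rank, it is Noetherian. By Theorem~\ref{super} it remains to compute $\ell(R)$.

\smallskip
\noindent\emph{Step 1: $\ell(R)\geqslant\omega^e$.} Let $u_1,\dots,u_e$ be the sequence $\delta_1,\dots,\delta_m,t_1-1,\dots,t_k-1$, and put $N_j=R/\sum_{i\leqslant j}Ru_i$. Right multiplication by $u_{j+1}$ induces an injective endomorphism of $N_j$ with cokernel $N_{j+1}$. For $j<m$ this is clear from the basis $\delta^\xi g$. For $j=m+i$, the module $N_j$ has the $\U$-basis $G/H_i$, which $t_{i+1}$ permutes from the right with all orbits infinite.

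By Fact~\ref{rings}(1), $\ell(N_j)\geqslant\ell(N_{j+1})+\ell(N_j)$, and so $\ell(N_j)\geqslant\ell(N_{j+1})\cdot\omega$. As $N_e\neq0$ and $N_0=R$, the bound follows.

\smallskip
Let $Q_0$ be the division ring of fractions of $R_0$. The set $R_0\setminus\{0\}$ is stable under conjugation by $G$, so we may localise $R$ at it. The resulting ring $Q$ has dimension $[G:H]$ over $Q_0$, and hence is Artinian.

\smallskip
\noindent\emph{Step 2: $Q$ is a simple ring.} In a nonzero two-sided ideal, choose a nonzero element $r=\sum_gp_gg$ of $R$, with $p_g\in D$, of smallest support. Suppose the support contains $g\neq g'$. The action of $G$ on $\U$ is faithful, so $g(c)\neq g'(c)$ for some $c\in\U$. The operation $r\mapsto g(c)r-rc$ does not enlarge the support. It lowers the order of $p_g$, and multiplies the top-order part of $p_{g'}$ by $g(c)-g'(c)$. Repeating it gives a nonzero element of smaller support, a contradiction. So $r=p_gg$, which is a unit of $Q$.

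\smallskip
Thus $Q\cong S^n$ as a module, for a simple $Q$-module $S$ and some $n$.

\smallskip
\noindent\emph{Step 3: $\ell(R)=\omega^e\cdot n$.} Let $M$ be a nonzero finitely generated $R$-submodule of $S$. Its proper quotients are $R_0$-torsion, so they have length less than $\omega^e$ by Fact~\ref{rings}. Hence $\ell(M)\leqslant\omega^e$. On the other hand, $M^n\subseteq S^n\cong Q$ localises to all of $Q$. So it contains a nonzero $s\in R_0$, and with it the module $Rs\cong R$. By Step 1 and Fact~\ref{rings}(1), we get $\ell(M)=\omega^e$.

Intersecting a composition series of $Q$ with $R$ gives a filtration of $R$ with $n$ factors of this kind. Fact~\ref{rings}(1) now gives $\ell(R)=\omega^e\cdot n$.

\smallskip
\noindent\emph{Step 4: the value of $n$.} For a finitely generated $R$-module $M$, put
$$\rho(M)=\frac{\dim_{Q_0}(Q_0\otimes_{R_0}M)}{[G:H]}=\frac{\operatorname{length}_Q(Q\otimes_RM)}{n}.$$
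This function is additive on exact sequences, and its values generate $\frac1n\ZZ$.

Let $F\leqslant G$ be finite, and let $V$ be a finitely generated $D*F$-module of rank $v$ over $D$. Since $F\cap H=1$, there are $[G:H]/|F|$ double cosets $HgF$. Each contributes a summand of rank $v$ to the $R_0$-module $R\otimes_{D*F}V$. So $\rho(R\otimes_{D*F}V)=v/|F|$. The choice $V=D$, with $F$ acting on coefficients, has $v=1$. By Fact~\ref{rings}(3), the numbers $1/|F|$ generate $\frac1n\ZZ$. Hence $n$ is the least common multiple of the $|F|$.
\end{proof}

For finite $G$ this is the rank $\omega^m\cdot|G|$ found in \cite{HLS}. For $\ZZ^k$ it is $\omega^{m+k}$, and for the infinite dihedral group it is $\omega^{m+1}\cdot2$.

\begin{corollary}\label{equiv}
Let $G$ be linear or elementary amenable. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually polycyclic.
\item $G$ satisfies $(\#)$.
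\item The basis theorem holds over every $G$-field.
\item $\U$ is supersimple.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{flat}, the proof of Theorem~\ref{basis}, and Proposition~\ref{converse} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1). Theorem~\ref{rank} gives (1)$\Rightarrow$(4). If (4) holds, then $R$ is left Noetherian. As $R$ is a free right $\QQ G$-module, $\QQ G$ is left Noetherian too, and Proposition~\ref{converse} gives (1).
\end{proof}

\section{Elimination of hyperimaginaries}\label{secEI}

The group $G$ is again arbitrary. Since no rank is available in general, we find independent representatives of a hyperimaginary by using minimal primes. The second step of the proof is the usual application of the independence theorem, as in \cite{CH,HLS}.

\begin{theorem}\label{EI}
Let $Y$ be a class of an equivalence relation on tuples of small length, defined by a set of existential formulas over $M_0$. There is a small set $A_0\subseteq\U$ such that an automorphism of $\U$ over $M_0$ preserves $Y$ if and only if it fixes $A_0$ pointwise.
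\end{theorem}
\begin{proof}
Let $\mathcal A$ be the stabiliser of $Y$ in $\aut(\U/M_0)$, and let $A_0$ be its fixed field. For $a\in Y$, Lemma~\ref{closed}(3) gives $A_0\subseteq\overline{M_0a}$, so $A_0$ is a small $G$-field. We must show that every automorphism over $A_0$ preserves $Y$.

\smallskip
\noindent\emph{Step 1: for every small $G$-field $K\supseteq A_0$ there is $b\in Y$ with $b\ind_{A_0}K$.} The ideal of $Y$ in $\U\{x\}$ is an $\mathcal A$-invariant subspace, so it is spanned by polynomials over the fixed field $A_0$. The same then holds for the ideal $I$ of $Y$ in $K\{x\}$. Let $P$ be a minimal prime over $I$.

Take $f_1,\dots,f_r\in P$ and $f\notin P$. Since $I$ is radical, there is $f'\notin P$ with all $f'f_i\in I$. As $ff'\notin I$, it is nonzero at some point of $Y$, and all the $f_i$ vanish at that point. By compactness, some $b\in Y$ has ideal exactly $P$ over $K$.

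Because $I$ is generated over $A_0$, the ring $K\{b\}$ is the quotient of $K\otimes_{A_0}A_0\{b\}$ by a minimal prime. This prime consists of zero divisors. If $T\subseteq A_0\{b\}$ is a transcendence basis over $A_0$, the tensor product is torsion-free over $K[T]$. So $T$ remains algebraically independent over $K$, as required.

\smallskip
Put $A=\overline{A_0}$. By Step 1, $Y$ contains arbitrarily long independent sequences over $A$. So there are $b,b'\in Y$ with $b\ind_Ab'$ that have the same type $q$ over $A$.

\smallskip
\noindent\emph{Step 2: every realisation $c$ of $q$ lies in $Y$.} Choose $c'$ with $cc'\equiv_Abb'$ and $c'\ind_{Ac}b'$. Then $c'$ is equivalent to $c$, and $c'\ind_Ab'$. Lemma~\ref{IT} gives $d$ with $d\equiv_{Ab}b'$ and $d\equiv_{Ab'}c'$. The first relation puts $d$ in $Y$. The second then puts $c'$, and hence $c$, in $Y$.

\smallskip
Now let $\sigma\in\aut(\U/A_0)$. The $\mathcal A$-orbit of a finite tuple from $A$ is finite, so it is coded by a tuple from $A_0$. Hence $\sigma$ agrees on any finite subset of $A$ with some $\tau\in\mathcal A$. The tuples $\tau(b)$ show that $\sigma(q)$ is finitely satisfiable in $Y$, so it is realised in $Y$. By Step 2, all its realisations lie in the class $\sigma(Y)$. Therefore $\sigma(Y)=Y$.
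\end{proof}

\section{Final remarks}\label{secfinal}

\subsection{The first-order theory}
We now show that simplicity is usually destroyed once universal quantifiers are allowed. Let $K$ be any existentially closed $G$-field. We use an observation of Hrushovski, recorded for $m=0$ in \cite[Proposition 2.2]{BKtors}.

\begin{lemma}\label{pec}
If $H\leqslant G$ and $L/K$ is a regular extension of $H$-fields, then $K$ is existentially closed in $L$ as an $H$-field.
\end{lemma}
\begin{proof}
For each representative $g$ of $G/H$, let $gL$ be the copy of $L$ whose $K$-algebra structure is twisted by $g$. By regularity, the tensor product of the $gL$ over $K$ is a differential domain. The group $G$ acts on it: if $\gamma g=g'h$ with $h\in H$, then $\gamma$ sends $gx\in gL$ to $g'h(x)\in g'L$. Its fraction field is a $G$-field extension of $K$ containing the $H$-field $L$.
\end{proof}

\begin{lemma}\label{notclosed}
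If $G$ has a finitely presented subgroup $H$ that is not free, then $K$ is not algebraically closed.
\end{lemma}
\begin{proof}
Suppose first that $H$ has an element $s$ of prime order. It acts nontrivially on $K$. Lemma~\ref{pec}, applied to the function field of the conic $x^2+y^2=-1$ with $x,y$ fixed by $s$, shows that $-1$ is a sum of two squares in the fixed field of $s$. The Artin--Schreier theorem then gives the result.

Now let $H$ be torsion-free. A torsion-free group of cohomological dimension at most one over $\FF_2$ is free \cite{Swan}. So the augmentation ideal of $\FF_2H$ is not projective. Being finitely presented, it is not flat. Hence some finitely generated left ideal $I$ of $\FF_2H$ has $\operatorname{Tor}_1(\FF_2,I)\neq0$. Dually, there is a nonsplit extension of $\FF_2H$-modules
$$0\to\FF_2\varepsilon\to\tilde I\to I\to0.$$

Let $J\subseteq\ZZ H$ be the preimage of $I$, and put $P=J\times_I\tilde I$. This $\ZZ H$-module is generated by $\varepsilon$, by $z=(2,0)$, and by finitely many elements $y_i=(r_i,e_i)$ lifting generators of $I$. Note that $2y_i=r_iz$ and $P/\ZZ Hz\cong\tilde I$. Since the extension does not split, no $H$-homomorphism $P\to\{\pm1\}$ sends $z$ to $1$ and $\varepsilon$ to $-1$. There are only finitely many sign choices for the $y_i$, so a finite set $\Phi$ of relations among the generators already excludes all of them. We include the relations $2y_i=r_iz$ in $\Phi$.

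As $J$ is free abelian, the quotient of the group algebra $K[P]$ by $\varepsilon=-1$ is a Laurent polynomial ring. We make it an $H$-ring by letting $\D$ kill $P$. By Lemma~\ref{pec}, the relations $\Phi$, written multiplicatively with $\varepsilon=-1$, have a solution $(z',y_i')$ in $K^\times$.

Suppose $z'=w^2$ with $w\in K$. The homomorphism $(r,e)\mapsto w^r$ gives a second solution of $\Phi$, with $\varepsilon=1$. The quotient of the two solutions sends $z$ to $1$, $\varepsilon$ to $-1$, and each $y_i$ to $\pm1$. This contradicts the choice of $\Phi$. So $z'$ is not a square in $K$.
\end{proof}

The next proof uses covers branched along an infinite orbit. Covers along an orbit also underlie Hrushovski's obstruction for $\ZZ^2$ (see \cite[Section 6.1]{HLS}) and the recent non-companionability results of \cite{BKpac}.

\begin{theorem}\label{wild}
Suppose $G$ has an element of infinite order and a finitely presented subgroup that is not free. Then $\ZZ$ is first-order definable, without parameters, in every existentially closed $G$-differential field $K$. In particular, the first-order theory of $K$ is undecidable and has the strict order property.
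\end{theorem}
\begin{proof}
Let $t\in G$ have infinite order, and let $K^t$ be its fixed field. By Lemma~\ref{notclosed}, $K$ has a field extension $K'$ of some degree $n\geqslant2$. By Lemma~\ref{pec}, the equation $t(u)=u+1$ has solutions in $K$; let $u$ be any one. For $n$-tuples $x,x'$ put
$$f_v(Y)=Y^n+\sum_{j<n}(x_j+vx_j')Y^j.$$
It suffices to show that an element $c\in K^t$ lies outside $\ZZ$ if and only if
\begin{enumerate}
\item[($\dagger$)] there are $x,x'\in(K^t)^n$ such that $f_u$ splits over $K$ and $f_{u+c}$ is irreducible over $K$.
\end{enumerate}
If $c\in\ZZ$, then $f_{u+c}=t^c(f_u)$, so ($\dagger$) fails.

Suppose $c\notin\ZZ$. The elements $u+i$ and $u+c+i$, for $i\in\ZZ$, are then pairwise distinct; let $v$ range over them. To each $v$ we attach an \'etale $K$-algebra $E_v$ with a basis. For $v=u+i$ take $K^n$. For $v=u+c+i$ apply $t^i$ to the structure constants of $K'$ in a fixed basis. Treat $x,x'$ as indeterminates. Let $L_v$ be the $K(x,x')$-algebra generated by the coordinates $y_v$ of an element of $E_v$, subject to its characteristic polynomial being $f_v$.

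After extension of scalars to $K^{\alg}$, the algebra $L_v$ becomes the splitting field of the generic polynomial $f_v$, with Galois group $S_n$. Among the hypersurfaces of $(x,x')$-space, it ramifies only along the irreducible hypersurface $\operatorname{disc}(f_v)=0$. The inertia groups there contain all transpositions, so they generate $S_n$. For $v\neq w$, the coefficients of $f_v$ and $f_w$ together form a coordinate system, so these hypersurfaces are distinct. Each splitting field therefore meets the compositum of the others trivially. It follows that the tensor product $L$ of the $L_v$ over $K(x,x')$ is a field, regular over $K$.

Extend $t$ to $L$ by fixing $x,x'$ and sending $y_v$ to $y_{v+1}$. Let $\D$ kill $x,x'$. The derivations then extend uniquely to $L$ and commute with $t$. In $L$, the polynomial $f_u$ splits, while $f_{u+c}$ is separable and is the characteristic polynomial of an element of $K'\otimes_KL$. This is an existential statement over $K$, so by Lemma~\ref{pec} it holds in $K$ for some $x,x'\in(K^t)^n$. A separable characteristic polynomial of an element of the field $K'$ is irreducible. This proves ($\dagger$).
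\end{proof}

The hypothesis holds for every infinite virtually free group that is not free, because such a group has torsion \cite{Swan}. It also holds for every infinite virtually polycyclic group other than $\ZZ$. For the latter groups, one and the same structure is supersimple in positive logic and interprets arithmetic.

\subsection{What is left open}
We have not proved Corollary~\ref{equiv} for all groups. Each of its conditions (2)--(4) implies that $\QQ G$ is Noetherian. It follows that all subgroups of $G$ are finitely generated and, by Kropholler and Lorensen \cite{KL}, that $G$ is amenable. A positive answer to the long-standing question of whether a group with Noetherian group algebra is virtually polycyclic would thus remove the hypothesis from the corollary. Since ($\#$) asks for much more than Noetherianity of $\QQ G$, it may be easier to show directly that it characterises the virtually polycyclic groups.

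\end{document}
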